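# Dispersive estimates for the Schrödinger equation with a positive density of rank one perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hamiltonian
$$H_\omega=-\Delta+\sum_{\tau\in\omega}\langle\varphi(\cdot-\tau),\cdot\,\rangle\,\varphi(\cdot-\tau)\qquad\text{in }\mathbb R^d,\ d\ge3,$$
where $\omega$ is a Poisson process of small intensity $\rho$ filling all of space, and $\varphi$ need not be small. We prove that, with high probability,
$$|e^{-itH_\omega}(x,y)|\le Ct^{-d/2}\qquad\text{for }0<t\le\rho^{-1+\varepsilon},$$
uniformly for $x,y$ in a region of arbitrary polynomial size. The exponent $-1$ is optimal: for radial $\varphi$ the estimate fails once $t$ is much larger than the kinetic time $\rho^{-1}$. We also prove a global estimate for sparse deterministic configurations, with a constant independent of the number of obstacles.

**Contents.** 1. Introduction and main results. 2. Representation of the kernel, oscillatory integrals and finite clusters. 3. Estimates up to the kinetic time. 4. Failure beyond the kinetic time. 5. Estimates for sparse configurations.

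## 1. Introduction and main results

### 1.1. Background and motivation

The free propagator has the kernel $K_0(t,x,y)=(4\pi it)^{-d/2}e^{i|x-y|^2/4t}$, and therefore
$$\|e^{it\Delta}\|_{L^1\to L^\infty}\le Ct^{-d/2}.\tag{1.1}$$
Starting with Journé, Soffer and Sogge [JSS], this estimate has been extended to $-\Delta+V$ for large classes of decaying potentials; see [RS, BG] and the survey [Sch]. Much less is known when the wave meets many obstacles. Nier and Soffer [NS] studied this question for
$$H_\omega=-\Delta+A,\qquad A=\sum_{\tau\in\omega}\langle\varphi_\tau,\cdot\,\rangle\varphi_\tau,\qquad\varphi_\tau=\varphi(\cdot-\tau).\tag{1.2}$$
For $N$ widely spread obstacles they proved $L^p\to L^{p'}$ estimates with $p>1$ and constants growing with $N$.

Cheng, Huang and Zheng [CHZ] reached the endpoint $p=1$. They obtained the bound $CN^2t^{-d/2}$ when the mutual distances exceed $(CN)^{2/(d-1)}$, and asked whether this growth is optimal. They also treated trace class perturbations whose components have disjoint Fourier supports. Infinitely many point interactions on the line, under a short-range assumption, are considered in [DDL].

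A homogeneous medium lies outside all these results. Its natural time scale is the kinetic time, or mean free time, $\rho^{-1}$. For Poisson potentials, Eng and Erdős [EE] derived the linear Boltzmann equation on this scale; see also [M]. At weak coupling, diffusion somewhat beyond the kinetic time is proved in [ESY, BDH], and the preprint [O] obtains absolutely continuous spectrum for the lattice Anderson model. Large-scale dispersive estimates with error terms for random acoustic operators appear in [DG]. To our knowledge, the pointwise bound (1.1) has not been proved up to the kinetic time in any stationary random medium.

**Aim and motivation.** We determine how long (1.1) survives among a positive density of obstacles. We impose no spreading condition, no smallness of the individual obstacle and no energy cutoff.

### 1.2. Dispersive estimates at positive density

**Condition (S).** The function $\varphi\in\mathcal S(\mathbb R^d)$ is real-valued, and $\hat\varphi$ does not vanish identically on any sphere $|\xi|=\lambda>0$.

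Every nonzero real multiple of a Gaussian satisfies (S). We define $H=H_\omega$ by the closed form $\mathfrak h(u)=\|\nabla u\|^2+\sum_\tau|\langle\varphi_\tau,u\rangle|^2$. We write $K_\omega(t,x,y)$ for the kernel of $e^{-itH}$.

**Theorem 1.1.** *Let $d\ge3$, assume (S), and let $\omega$ be a Poisson process of intensity $\rho$ in $\mathbb R^d$. Fix $0<\varepsilon<\frac12$ and $q\ge2$. There are $C,c,\rho_0>0$ such that for $\rho\le\rho_0$, with probability at least $1-\rho^q$,*
$$|K_\omega(t,x,y)|\le Ct^{-d/2}\qquad\text{for all }0<t\le\rho^{-1+\varepsilon},\quad|x|,|y|\le\rho^{-q}.\tag{1.3}$$
*On the same event and in the same range, if $x$ and $y$ are at distance at least $\rho^{-1/(2d)}$ from $\omega$, then*
$$|K_\omega(t,x,y)-K_0(t,x,y)|\le C\rho^c\,t^{-d/2}.\tag{1.4}$$

We add some remarks.

- **(a₁)** Let $\tau_0=\rho^{-1/d}$ be the mean spacing. By the time $\rho^{-1+\varepsilon}$ the wave can reach almost $\tau_0^{d(d-1)}$ obstacles. The spreading condition of [CHZ] permits about $\tau_0^{(d-1)/2}$. The absolute values of the single-scattering terms sum to order $\rho t^{(d+1)/2}\cdot t^{-d/2}$, so cancellation between obstacles is essential.

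- **(a₂)** The spatial window is much larger than the distance travelled by the wave. We use it because a Poisson process contains arbitrarily large clusters somewhere in space.

- **(a₃)** The proof has three parts. We first sum the short-time scattering inside each cluster exactly. An exact convolution identity then extracts $t^{-d/2}$ from one leg of every remaining path. Finally we bound all moments by graphs. After their two-edge cuts are contracted, these graphs contain two disjoint spanning trees that avoid the legs already used.

- **(a₄)** Our starting equation is a time-dependent form of the Aronszajn–Krein formula in [CHZ]. The special role of the longest leg goes back to [RS], and Wiener's lemma is used for dispersive bounds in [BG]. Bourgain [B] estimated Born terms pointwise in probability for decaying random potentials. Spanning trees and the removal of self-energy parts are standard tools for Feynman graphs [ESY], and pairs of spanning trees occur in [YYY].

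### 1.3. Optimality of the time scale

**Theorem 1.2.** *In the setting of Theorem 1.1, let $\varphi$ be radial. Let $t=t(\rho)\le\rho^{-101/100}$ satisfy $\rho t\to\infty$ as $\rho\to0$. For every $\theta>0$ there is $c>0$ such that, for small $\rho$, with probability at least $1-\theta$,*
$$\sup_{|x|,|y|\le\rho^{-2}}|K_\omega(t,x,y)|\ge c\,(\rho t)^{d/4}\,t^{-d/2}.$$

- **(b₁)** Thus $\varepsilon$ cannot be taken negative in (1.3), and the kinetic time is the threshold for free dispersion.

- **(b₂)** The proof follows the self-consistent equation scheme of Black, Drogin and Hernández [BDH], which builds on [EKYY]. Theorem 1.1 supplies the a priori bounds, and Poisson calculus replaces Gaussian calculus.

- **(b₃)** We do not settle the range between $\rho^{-1+\varepsilon}$ and $\rho^{-1}$, nor an upper bound matching Theorem 1.2. Multiplicative potentials and $d\le2$ are not treated.

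### 1.4. Dispersive estimates for sparse configurations

Put $\varpi(r)=\langle r\rangle^{-(d-1)/2}$ for $d\ge4$, and $\varpi(r)=\langle r\rangle^{-1}\log(2+|r|)$ for $d=3$.

**Theorem 1.3.** *Let $d\ge3$ and let $\varphi\in\mathcal S$ be real-valued. Assume that $1+\langle\varphi,(-\Delta-E-i0)^{-1}\varphi\rangle\neq0$ for all $E>0$, which holds under (S). There are $\varepsilon_0,C>0$, depending only on $d$ and $\varphi$, with the following property. If $\omega$ is finite or countable and*
$$\sup_{\tau\in\omega}\sum_{\tau'\in\omega\setminus\{\tau\}}\varpi(\tau-\tau')\le\varepsilon_0,\tag{1.5}$$
*then $\|e^{-itH_\omega}\|_{L^1\to L^\infty}\le Ct^{-d/2}$ for all $t>0$.*

- **(c₁)** If the mutual distances are at least $\tau_0$, the $j$-th nearest neighbour of a point is at distance at least $c\tau_0j^{1/d}$. So (1.5) holds for $N$ points when $\tau_0\ge CN^{(d+1)/(d(d-1))}$, with an extra factor $\log(2+N)$ if $d=3$. This is weaker than the spreading condition of [CHZ]. Hence, for Schwartz $\varphi$, the factor $N^2$ in [CHZ, Theorem 1.5] can be removed altogether.

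### 1.5. Notation

The inner product is linear in the second variable, $\|\cdot\|$ is the $L^2$ norm, and $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$. We write $\check\varphi(x)=\varphi(-x)$ and $B_r=\{|x|\le r\}$. Constants never depend on $\rho$, and $M$ denotes an arbitrarily large exponent in Sections 2 and 3.

Fix a smooth $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Put $\beta_1=\chi$ and $\beta_S(s)=\chi(s/S)-\chi(2s/S)$ for $S=2,4,8,\dots$. A *symbol of order* $m\ge0$ is a smooth function on $[0,\infty)$ with $|\alpha^{(j)}(s)|\le C_j\langle s\rangle^{m-j}$.

We use the Mecke formula and the Poincaré inequality [LP, Theorems 4.1 and 18.7]:
$$\mathbb E\sum_{\tau\in\omega}f(\tau,\omega)=\rho\int\mathbb Ef(a,\omega\cup\{a\})\,da,\qquad\operatorname{Var}X\le\rho\int\mathbb E|X(\omega\cup\{a\})-X(\omega)|^2da.$$

Section 2 contains the deterministic tools. Sections 3, 4 and 5 prove Theorems 1.1, 1.2 and 1.3 respectively.

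## 2. Representation of the kernel, oscillatory integrals and finite clusters

### 2.1. Representation of the kernel

For $\phi\in\mathcal S$ and $s>0$,
$$(e^{is\Delta}\phi)(r)=(4\pi is)^{-d/2}e^{i|r|^2/4s}\,\Psi(r/s,1/s),\qquad\Psi(v,\theta)=\int e^{-iv\cdot w/2+i\theta|w|^2/4}\phi(w)\,dw.\tag{2.1}$$
The function $\Psi$ and its derivatives decay rapidly in $v$, uniformly for $0\le\theta\le1$. Consequently
$$|(e^{is\Delta}\phi)(r)|\le C_M\langle s\rangle^{-d/2}\big\langle r/\langle s\rangle\big\rangle^{-M},\qquad s\ge0,\tag{2.2}$$
and the same holds for derivatives in $s$ and $r$.

Assume $\sum_{\tau\in\omega}\langle\tau\rangle^{-d-1}<\infty$, which is almost surely true for a Poisson process. Then $A$ preserves $\mathcal S$, and $\mathcal S\subset D(H)$.

We use vectors and matrices indexed by $\omega$ whose entries are functions or measures on $[0,\infty)$. A product means matrix multiplication combined with convolution in time. Its unit is $\mathbf 1=I\delta_0$. Set
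$$\mathbf f_{\tau\tau'}(s)=\big(e^{is\Delta}(\check\varphi*\varphi)\big)(\tau-\tau'),\qquad\mathbf k_{\tau\tau'}(s)=\langle\varphi_\tau,e^{-isH}\varphi_{\tau'}\rangle,$$
$$\mathbf u(s)_\tau=(e^{is\Delta}\varphi)(x-\tau),\qquad\mathbf v(s)_\tau=(e^{is\Delta}\check\varphi)(\tau-y),\qquad\mathbf c=(\mathbf 1-i\mathbf k)\mathbf v.$$
Note that $\mathbf f_{\tau\tau'}(s)=\langle\varphi_\tau,e^{is\Delta}\varphi_{\tau'}\rangle$. Duhamel's formula gives $\mathbf k=\mathbf f-i\mathbf f\mathbf k$. Applying it on both sides of $e^{-itH}$, we obtain
$$K_\omega(t,x,y)-K_0(t,x,y)=-i(\mathbf u\mathbf c)(t),\qquad(\mathbf 1+i\mathbf f)\mathbf c=\mathbf v.\tag{2.3}$$
All sums converge absolutely, by (2.2) and $|\mathbf k_{\tau\tau'}|\le\|\varphi\|^2$.

### 2.2. Estimates for oscillatory integrals

Define
$$\mathsf n_S(r)=S^{(3-d)/2}(S+|r|^2)^{-1/2}\langle r/S\rangle^{-d}.$$
Since $d\ge3$, direct computation gives
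$$\|\mathsf n_S\|_\infty\le S^{-1/2},\qquad\|\mathsf n_S\|_2\le CS^{1/2},\qquad\sum_{S\ \mathrm{dyadic}}\mathsf n_S(r)\le C\varpi(r).\tag{2.4}$$

**Lemma 2.1.** *For $0\le j\le n$ let $U_j(s)=\beta_{S_j}(s)\alpha_j(s)(e^{is\Delta}\phi_j)(r_j)$, where $\phi_j\in\mathcal S$ and $\alpha_j$ is a symbol of order $m_j$. If $S_0=\max_jS_j$, then*
$$\sup_t|U_0*\dots*U_n(t)|\le C^{n+1}S_0^{-d/2}\prod_{j=0}^nS_j^{m_j}\prod_{j=1}^n\mathsf n_{S_j}(r_j).$$
*The constant depends only on bounds for the $m_j$ and for finitely many seminorms of $\alpha_j,\phi_j$.*

*Proof.* By (2.2), a factor with $S_j=1$ is bounded and has $L^1$ norm at most $C\mathsf n_1(r_j)$. By Young's inequality we may therefore assume that all $S_j\ge2$.

For $|\arg\zeta|<\pi/4$ put $k_\zeta(s)=s^{-1/2}e^{-\zeta^2/4s}$ and $\ell_\zeta(s)=s^{-3/2}e^{-\zeta^2/4s}$. Their Laplace transforms are $\sqrt{\pi/\lambda}\,e^{-\zeta\sqrt\lambda}$ and $2\sqrt\pi\,\zeta^{-1}e^{-\zeta\sqrt\lambda}$. The sector is closed under addition, so
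$$k_\zeta*\ell_{\zeta'}=\frac{2\sqrt\pi}{\zeta'}\,k_{\zeta+\zeta'},\qquad|k_\zeta(t)|\le t^{-1/2}.\tag{2.5}$$

Consider one factor and put $\sigma=S/4s$. By (2.1),
$$U(s)=S^ms^{-d/2}e^{i|r|^2/4s}e^{-\sigma}h(\sigma),$$
where $h$ is supported in $[\frac18,\frac12]$ and all its derivatives are $O(\langle r/S\rangle^{-d})$. The same is true of $h$ times any power of $\sigma$. Fourier inversion in $\sigma$ gives
$$U=S^{m+(1-d)/2}\int_{\mathbb R}h_1(\lambda)k_{\zeta(\lambda)}\,d\lambda=S^{m+(3-d)/2}\int_{\mathbb R}h_2(\lambda)\ell_{\zeta(\lambda)}\,d\lambda.$$
Here $\zeta(\lambda)^2=S-i(|r|^2+S\lambda)$ and $|h_1|+|h_2|\le C\langle r/S\rangle^{-d}\langle\lambda\rangle^{-2}$. Moreover,
$$|\zeta(\lambda)|^{-1}\le C\langle\lambda\rangle^{1/2}(S+|r|^2)^{-1/2}.$$

Use the first representation for $U_0$ and the second for the other factors. Then (2.5) gives the asserted bound with $t^{-1/2}S_0^{(1-d)/2}$ in place of $S_0^{-d/2}$. The convolution vanishes for $t<S_0/2$, which finishes the proof. ∎

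### 2.3. Finite clusters

For a parameter $R$, put $\mathbf f^<=\chi(s/R)\mathbf f$ and $\mathbf f^>=\mathbf f-\mathbf f^<$. We split $\mathbf u$ and $\mathbf v$ in the same way.

**Lemma 2.2.** *Assume (S) and fix $N_0$. There are $C,R_0$ such that, for every configuration of at most $N_0$ points and every $R\in[R_0,\infty]$,*
$$(\mathbf 1+i\mathbf f^<)^{-1}=\mathbf 1+\mathbf w,\qquad|\mathbf w(s)|\le C\langle s\rangle^{-d/2}.$$
*For $N_0=1$, the hypothesis of Theorem 1.3 may replace (S).*

*Proof.* **Step 1. Invertibility.** We allow coinciding points. By the Paley–Wiener theorem [GLS, Chapter 2, Theorem 4.1], $\mathbf 1+i\mathbf f$ has an inverse in $\mathbf 1+L^1(\mathbb R_+)$ if its transform
$$I+\big(\langle\varphi_{\tau_i},(-\Delta-z)^{-1}\varphi_{\tau_j}\rangle\big)_{ij}$$
is invertible for $\operatorname{Im}z\ge0$. Let $(c_j)$ be a null vector and put $h=\sum c_j\varphi_{\tau_j}$. Then
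$$\sum|c_j|^2+\langle h,(-\Delta-z)^{-1}h\rangle=0.\tag{2.6}$$
If $z\le0$, both terms are nonnegative, so $c=0$. If $\operatorname{Im}z>0$, the imaginary part gives $h=0$, and again $c=0$.

If $z=\lambda^2>0$, the imaginary part shows that $\hat h$ vanishes on $|\xi|=\lambda$. By (S) and analyticity, so does $P(\xi)=\sum c_je^{-i\tau_j\cdot\xi}$. Merge coinciding points, and choose orthonormal $e,e'$ such that the numbers $\tau_j\cdot e$ are distinct. The entire function $P(\lambda e'\cos\theta+\lambda e\sin\theta)$ vanishes identically. Letting $\theta\to i\infty$ shows successively that all merged coefficients vanish. Hence $h=0$, and (2.6) gives $c=0$.

**Step 2. Uniformity.** By (2.2), an entry of $\mathbf f$ is a continuous $L^1(\mathbb R_+)$-valued function of $\tau-\tau'$ that tends to zero at infinity. So the matrices $\mathbf f$ form a precompact set in $L^1$. After a permutation, every limit is block diagonal with blocks of the kind treated in Step 1. The inverses are therefore uniformly bounded in total variation. Since $\|\mathbf f^>\|_{L^1}\le CR^{1-d/2}$, we get $\|\mathbf w\|_{L^1}\le C$ for large $R$.

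**Step 3. Decay.** The identity $\mathbf w=-i\mathbf f^<(\mathbf 1+\mathbf w)$ shows that $\mu(s)=\sup_{s'\ge s}|\mathbf w(s')|$ is bounded. Multiplication by $s$ is a derivation for convolution, so
$$s\mathbf w=-i(\mathbf 1+\mathbf w)(s\mathbf f^<)(\mathbf 1+\mathbf w).$$
One of the three time variables on the right is at least $s/3$. Also $\int_0^ss'|\mathbf f(s')|\,ds'\le Cs^{1/2}$. Hence
$$\mu(s)\le Cs^{-d/2}+Cs^{-1/2}\mu(s/3),\qquad s\ge1.$$
Iterating $d$ times proves the lemma. ∎

## 3. $L^1$–$L^\infty$ estimates up to the kinetic time: proof of Theorem 1.1

Fix
$$T=\rho^{-1+\varepsilon},\qquad L=\rho^{-q},\qquad R=\rho^{-1/(4d)},\qquad\vartheta=\max\{(\rho T)^{1/2},R^{-1/2}\}=:\rho^{3c}.$$
Fix also an integer $N_0\ge2q(d+1)$. All times in this section are at most $T$. Note that $R^2\le T$ and $T^2\le L$.

### 3.1. Summation inside clusters

Join two points of $\omega$ when their distance is at most $R^2$, and call the connected components *clusters*. A point is *good* if its cluster has at most $N_0$ points, and *bad* otherwise. A ball of radius $R$ contains at most $N_0$ good points. Hence, for every $x$,
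$$\sum_{\tau\ \mathrm{good}}\langle(x-\tau)/r\rangle^{-d-1}\le C(r/R)^d,\qquad r\ge R.\tag{3.1}$$

Let $\mathbf W$ be block diagonal with respect to the clusters. On a good cluster it is the inverse given by Lemma 2.2 for that cluster alone. On a bad cluster it is zero. Then
$$\mathbf W(ds)=\mathbf W_s\,\mathfrak m(ds),\qquad\mathfrak m=\delta_0+\langle s\rangle^{-d/2}ds,\qquad|(\mathbf W_s)_{\tau\tau'}|\le C.\tag{3.2}$$
The row of $\tau$ depends only on the points within distance $D=N_0R^2$ of $\tau$. We shall use repeatedly that $\mathfrak m*\langle\cdot\rangle^{-d/2}\le C\langle\cdot\rangle^{-d/2}$.

Define $\mathbf E$ by $\mathbf W(\mathbf 1+i\mathbf f^<)=\mathbf 1+\mathbf E$. By (2.3),
$$\mathbf c=\mathbf W\mathbf v-i\mathbf W\mathbf f^>\mathbf c-\mathbf E\mathbf c.$$
Iterating, with $\mathbf a_k=\mathbf u(\mathbf W\mathbf f^>)^k$, we get
$$\mathbf u\mathbf c=\sum_{k<k_0}(-i)^k\mathbf a_k\mathbf W\mathbf v-\sum_{k<k_0}(-i)^k\mathbf a_k\mathbf E\mathbf c+(-i)^{k_0}\mathbf a_{k_0}\mathbf c.\tag{3.3}$$

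The basic objects in this expansion are the *chains*
$$Z_k(t;x,y)=\sum U_0(\cdot,x-\tau_1)*\mathbf W_{\tau_1\tau_1'}*U_1(\cdot,\tau_1'-\tau_2)*\dots*\mathbf W_{\tau_k\tau_k'}*U_k(\cdot,\tau_k'-y)(t).$$
The sum runs over all $\tau_j,\tau_j'\in\omega$, and
$$U_j(s,r)=(1-\chi(s/R))(e^{is\Delta}\phi_j)(r),\qquad\phi_j\in\{\varphi,\check\varphi,\check\varphi*\varphi\}.$$
For $k=0$ we set $Z_0=U_0(t,x-y)$. From (2.2) and (3.1) we have the crude deterministic bounds
$$|Z_k|+|\nabla_{t,x,y}Z_k|\le CT^{dk},\qquad|\mathbf a_k(s)_\tau|\le C_MT^{dk}\langle(x-\tau)/T\rangle^{-M}.\tag{3.4}$$

### 3.2. Estimates for diagrams

A *diagram* is a multigraph with a root $o$, $n$ further vertices and $l$ edges. Its edge set is divided into $p$ directed walks from $o$ to $o$, which together visit every vertex.

An edge $e$ from $e^-$ to $e^+$ carries a shift $w_e\in\mathbb R^d$ and a kernel
$$U_e(s,r)=\alpha_e(s)(e^{is\Delta}\phi_e)(r).$$
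Here $\phi_e\in\mathcal S$, and $\alpha_e$ is a symbol of order $m_e$ vanishing on $[0,R]$. The value of the diagram is
$$\operatorname{Val}(t)=\int_{\mathbb R^{nd}}\prod_{\text{walks }\gamma}\Big[\Big(\mathop{\ast}_{e\in\gamma}U_e(\cdot,z_{e^-}-z_{e^+}+w_e)\Big)(t)\Big]^{\#}\prod_{v\ne o}dz_v,\qquad z_o=0.$$
For each walk, $\#$ is either the identity or complex conjugation.

**Lemma 3.1.** *Let $m=\sum_em_e$. Uniformly in the shifts,*
$$\rho^{n+m}|\operatorname{Val}(t)|\le C\,\vartheta^{\,l+m-p}(\log T)^l\langle t\rangle^{-pd/2}.$$
*The constant depends only on $l$, $m$ and finitely many seminorms of the $\alpha_e,\phi_e$.*

*Proof.* We argue by induction on $n$. Let $\mathcal V$ be a nonempty set of vertices not containing $o$. A *visit* to $\mathcal V$ is a maximal stretch of consecutive vertices of one walk that lie in $\mathcal V$.

**Case 1: some $\mathcal V$ has exactly one visit.** Then exactly two edges join $\mathcal V$ to its complement: an entering edge $e$ and a leaving edge $e'$. They belong to the same walk. Let $e'$ go from $v$ to $v'$.

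Measure the positions in $\mathcal V$ relative to $z_v$. Only the kernels of $e$ and $e'$ then depend on $z_v$, and integration in $z_v$ convolves them in space. They are also convolved in time, so together they produce the kernel
$$(\alpha_e*\alpha_{e'})(s)\,e^{is\Delta}(\phi_e*\phi_{e'}).$$
The formula
$$(\alpha_e*\alpha_{e'})(s)=s\int_0^1\alpha_e(\theta s)\,\alpha_{e'}((1-\theta)s)\,d\theta$$
shows that $\alpha_e*\alpha_{e'}$ is a symbol of order $m_e+m_{e'}+1$. It vanishes on $[0,R]$.

Thus the value equals that of the diagram in which $e'$ is contracted, $v$ is identified with $v'$, and $e$ carries the new kernel and the shift $w_e+w_{e'}$. Both $n$ and $l$ decrease by one, and $m$ increases by one. The induction hypothesis applies.

**Case 2: every $\mathcal V$ has at least two visits.** This includes $n=0$. Decompose each $\alpha_e$ using the functions $\beta_{S_e}$. Only the scales $R/2\le S_e\le2T$ contribute, so there are $O((\log T)^l)$ terms. Fix one term.

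On each walk, mark one edge of largest scale. The term vanishes unless $t\ge R$ and each marked scale is at least $t/(2l)$. By Lemma 2.1, it is bounded by
$$C\langle t\rangle^{-pd/2}\,T^m\int\prod_{e\text{ unmarked}}\mathsf n_{S_e}(z_{e^-}-z_{e^+}+w_e)\prod_{v\ne o}dz_v.\tag{3.5}$$

We claim that the unmarked edges contain two edge-disjoint spanning trees. By the theorem of Tutte and Nash-Williams [T, NW], it suffices to check the following: every partition of the vertices into $n'+1$ classes has at least $2n'$ unmarked edges joining different classes.

On each walk, keep the direction of the edges before the marked edge and reverse those after it. Consider a visit to a class $\mathcal V$ not containing $o$.

- If its entering edge precedes the marked edge, that edge is unmarked and points into $\mathcal V$.
- Otherwise its leaving edge comes after the marked edge. That edge is unmarked and has been reversed, so it points into $\mathcal V$.

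Different visits give different edges. Hence each of the $n'$ classes not containing $o$ receives at least two unmarked edges from other classes. This proves the claim.

In (3.5), bound the $l-p-2n$ unmarked edges outside the two trees in $L^\infty$. Apply Cauchy–Schwarz to the products over the two trees, and integrate each tree from its leaves. By (2.4), the integral is at most $CR^{-(l-p-2n)/2}T^n$. Finally,
$$(\rho T)^{n+m}R^{-(l-p-2n)/2}\le\vartheta^{\,l+2m-p}\le\vartheta^{\,l+m-p}.\qquad∎$$

### 3.3. Estimates for chains

**Proposition 3.2.** *Fix $k\ge1$. With probability $1-O(\rho^{q+1})$,*
$$|Z_k(t;x,y)|\le\rho^{ck}\langle t\rangle^{-d/2}\langle x/L\rangle\langle y/L\rangle\qquad\text{for all }t\le T,\ x,y\in\mathbb R^d.\tag{3.6}$$

*Proof.* We first show that, for every even $p$,
$$\|Z_k(t;x,y)\|_{L^p(\mathbb P)}\le C\rho^{2ck}\langle t\rangle^{-d/2}.\tag{3.7}$$
By (3.2) and Minkowski's inequality, it suffices to prove this with each $\mathbf W$ replaced by $\mathbf W_{s_j}\delta_0$, uniformly in $s_1,\dots,s_k$. The $p$-th moment is then an integral against the expected tensor product of $pk$ random measures. Each is of the form
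$$\mathsf W=\sum_{\tau,\tau'}(\mathbf W_s)_{\tau\tau'}\,\delta_{(\tau,\tau')},$$
or is the conjugate of such a measure.

Expand this expectation in cumulants. The result is a sum, over partitions of the $pk$ indices, of tensor products of cumulant measures $\kappa_J$, one for each block $J$.

To bound $\kappa_J$, tile $\mathbb R^d$ by cubes $Q$ of side $D$. The restriction of $\mathsf W$ to $\{\tau\in Q\}$ depends only on the points within distance $D$ of $Q$. Its total variation is at most $C\,\#(\omega\cap Q)$. Since $\rho D^d\le1$, every moment of $\#(\omega\cap Q)$ is $O(\rho D^d)$. By Hölder's inequality, $\kappa_J$ has variation $O(\rho D^d)$ on each product of cubes. By independence, it vanishes unless these cubes lie within distance $CD$ of each other.

The measure $\kappa_J$ is also invariant under simultaneous translations. Therefore
$$\kappa_J=dz_J\otimes\kappa_J^0,\qquad\|\kappa_J^0\|_{\mathrm{TV}}\le C\rho,$$
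where $z_J$ is one of the points and $\kappa_J^0$ is a measure in the relative positions.

For fixed relative positions, a partition with $n$ blocks gives a diagram with $l=p(k+1)$ and $m=0$. The points $x,y$ and the relative positions enter only through the shifts. The measures $\kappa_J^0$ contribute the factor $C\rho^n$. Lemma 3.1 now bounds the moment by
$$C\vartheta^{pk}(\log T)^{p(k+1)}\langle t\rangle^{-pd/2},$$
which proves (3.7).

By (3.4), it is enough to prove (3.6), with an extra factor $\frac12$, on a grid in $[0,T]\times\mathbb R^{2d}$ whose mesh is a fixed large power of $\rho$. At a grid point, this fails with probability at most $C\rho^{cp}\langle x/L\rangle^{-p}\langle y/L\rangle^{-p}$. For large $p$, the sum of these probabilities is $O(\rho^{q+1})$. ∎

### 3.4. Proof of Theorem 1.1

Choose $k_0$ so large that $\rho^{c(k_0-1)}TL^{2d+2}\le\rho T^{-d/2}$. We work on the event where:

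1. (3.6) holds for all chains with $1\le k\le k_0$;
2. $\sum_{\tau\in\omega}\langle\tau/L\rangle^{-d-1}\le L^{d+1}$;
3. $B_{2L}$ contains no bad point.

Condition 2 fails with probability $O(\rho/L)$, by Markov's inequality. A bad point has at least $N_0$ other points within distance $D$. By the Mecke formula, condition 3 therefore fails with probability at most
$$C\rho L^d(\rho D^d)^{N_0}=O(\rho^{q+1}).$$
So the event has probability at least $1-\rho^q$ for small $\rho$. Let $|x|,|y|\le L$.

**Step 1. The main terms in (3.3).** By (2.2), (3.1) and (3.2),
$$\sum_\tau\langle\tau/L\rangle\big(|(\mathbf u^<\mathbf W)(s)_\tau|+|(\mathbf W\mathbf v^<)(s)_\tau|\big)\le C\langle s\rangle^{-d/2}.\tag{3.8}$$
If $x$ and $y$ are at distance at least $R^2$ from $\omega$, the right side gains a factor $C_MR^{-M}$.

Split $\mathbf u=\mathbf u^<+\mathbf u^>$ and $\mathbf v=\mathbf v^<+\mathbf v^>$ in $\mathbf a_k\mathbf W\mathbf v$. The term with $\mathbf u^>$ and $\mathbf v^>$ is a chain $Z_{k+1}$, so it is $O(\rho^c\langle t\rangle^{-d/2})$.

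Each other term is either $\mathbf u^<\mathbf W\mathbf v^<$, or a chain $Z_k$ or $Z_{k-1}$ multiplied at one or both ends by the vectors in (3.8). By (3.6), (3.8) and (2.2), these terms are $O(\langle t\rangle^{-d/2})$. Under the hypothesis of (1.4), they are $O(R^{-M}\langle t\rangle^{-d/2})$.

**Step 2. The remainder.** The bound on $\mathbf k$ and condition 2 give $|\mathbf c(s)_\tau|\le CL^{d+1}$ for all $\tau$. For $|\tau|\le2L$, splitting $\mathbf u$ as in Step 1 gives
$$|\mathbf a_{k_0}(s)_\tau|\le C\rho^{c(k_0-1)}.$$
There are at most $CL^{d+1}$ such points. For $|\tau|>2L$, (3.4) and $L\ge T^2$ give
$$|\mathbf a_k(s)_\tau|\le C_M\,\rho^M\langle\tau/L\rangle^{-M},\qquad k\le k_0.\tag{3.9}$$
By the choice of $k_0$, we conclude that $|(\mathbf a_{k_0}\mathbf c)(t)|\le C\rho T^{-d/2}$.

**Step 3. The terms containing $\mathbf E$.** At a bad point, the row of $\mathbf E$ is that of $-\mathbf 1$. At a good point, it involves only entries of $\mathbf f^<$ between different clusters, and such points are more than $R^2$ apart. By (2.2) and conditions 2 and 3,
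$$\sum_{\tau'}\|\mathbf E_{\tau\tau'}\|_{\mathrm{TV}}\le C_MR^{-M}L^{d+1}\langle\tau/L\rangle^{d+1}+1_{\{|\tau|>2L\}}.$$
Together with (3.4) and (3.9), this shows that $\mathbf a_k\mathbf E\mathbf c=O(\rho^M)$ for every $M$.

Inserting the three steps into (3.3) and (2.3) proves (1.3) and (1.4). ∎

## 4. Failure beyond the kinetic time: proof of Theorem 1.2

### 4.1. Comparison with a random flight

In this section $\varphi$ is radial. Write $\hat\varphi(\xi)^2=b(|\xi|^2)$ and $F(z)=\langle\varphi,(-\Delta-z)^{-1}\varphi\rangle$. For $E>0$ put $F(E)=F(E+i0)$ and
$$g(E)=\frac1{1+F(E)},\qquad\Gamma(E)=2\rho\,b(E)|g(E)|^2\operatorname{Im}F(E).$$
By (S), $\Gamma$ is comparable to $\rho$ on compact subsets of $(0,\infty)$.

Fix $\psi$ with $\|\psi\|=1$ and $\hat\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$. We write $h_t=e^{-itH}h$.

Let $X_t$ be the following random flight. It starts at $0$ with velocity $2\xi$, where $\xi$ has density $(2\pi)^{-d}|\hat\psi|^2$. At rate $\Gamma(|\xi|^2)$, its direction is replaced by an independent uniform one.

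**Proposition 4.1.** *For $|k|\le\rho$ and $0\le t\le\rho^{-101/100}$,*
$$\big|\mathbb E\langle\psi_t,e^{ik\cdot x}\psi_t\rangle-\mathbb Ee^{ik\cdot X_t}\big|\le C\rho^{1/20}.$$

*Proof of Theorem 1.2, assuming Proposition 4.1.* For a finite positive measure $\mu$, averaging over $|k|\le1/r$ gives
$$\mu(|x|>r)\le C\sup_{|k|\le1/r}\Big|\int(1-e^{ik\cdot x})\,d\mu\Big|.\tag{4.1}$$
The velocity correlations of the flight decay like $e^{-\Gamma|s-s'|}$, so $\mathbb E|X_t|^2\le Ct/\rho$. Take $r=C_1\sqrt{t/\rho}$. Then $1/r\le\rho$, and Proposition 4.1 gives
$$\mathbb E\|1_{|x|>r}\psi_t\|^2\le C/C_1+C\rho^{1/20}.$$
For large $C_1$, it follows that $\|1_{B_r}\psi_t\|\ge\frac12$ with probability at least $1-\theta$. The part of $\psi$ outside $B_{\rho^{-2}}$ tends to zero in $L^2$. Hence, on this event,
$$\tfrac14\le Cr^{d/2}\|\psi\|_1\sup_{|x|,|y|\le\rho^{-2}}|K_\omega(t,x,y)|.\qquad∎$$

### 4.2. A priori bounds

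Put $\mathsf e=e^{ik\cdot x}$. We write $H^{+a}$ for the operator with an additional obstacle at $a$.

**Lemma 4.2.** *For $h\in\mathcal S$, the function $t\mapsto\mathbb E\langle h_t,\mathsf eh_t\rangle$ is Lipschitz with constant $C|k|$. Moreover, $\mathbb E\|1_{|x|>r}h_t\|^2\le C\langle t\rangle/r$.*

*Proof.* The Mecke formula, stationarity and Young's inequality give, for $\phi\in L^2$,
$$\mathbb E\sum_\tau|\langle\phi(\cdot-\tau),h_t\rangle|^2=\rho\,\mathbb E\int|\langle e^{itH^{+0}}\phi,h(\cdot+a)\rangle|^2da\le\rho\|\phi\|^2\|h\|_1^2.\tag{4.2}$$
With $\phi^\pm=(e^{\mp ik\cdot x}-1)\varphi$, which has norm $O(|k|)$, we have
$$\langle\varphi_\tau,\mathsf e^{\pm1}u\rangle=e^{\pm ik\cdot\tau}\big(\langle\varphi_\tau,u\rangle+\langle\phi^\pm(\cdot-\tau),u\rangle\big).$$
So $\mathsf e^{\pm1}h_t$ lies in the form domain for almost every $(\omega,t)$, and
$$\partial_t\langle h_t,\mathsf eh_t\rangle=i\mathfrak h(h_t,\mathsf eh_t)-i\mathfrak h(\mathsf e^{-1}h_t,h_t).$$
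The gradient part is bounded by $2|k|\,\|h\|\,\mathfrak h(h)^{1/2}$, and $\mathbb E\mathfrak h(h)\le C$. In the remaining part the terms without $\phi^\pm$ cancel. The others have expected absolute sum $O(\rho|k|)$, by (4.2). This proves the first assertion, and the second follows from (4.1). ∎

From now on,
$$\eta=\rho^{101/100},\qquad\Lambda=\rho/\eta,\qquad\Omega=\rho^{19/20},\qquad\mathcal B=B_{\rho^{-10}}.$$
We write $X\prec Y$ if, for all $\varepsilon,q>0$, one has $|X|\le\rho^{-\varepsilon}Y$ outside an event of probability $O(\rho^q)$. For deterministic $X$ this means $|X|\le C_\varepsilon\rho^{-\varepsilon}Y$. All variables to which we apply this notation are bounded by fixed powers of $\rho^{-1}$, so these bounds may be used inside expectations.

Let $G=G(z)=(H-z)^{-1}$, where $z=E+i\eta$ and $E$ ranges over a compact subset of $(0,\infty)$. Put
$$(\Phi u)(a)=\langle\varphi_a,u\rangle,\qquad g_a=(1+\langle\varphi_a,G\varphi_a\rangle)^{-1}.$$
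Then $\Phi$ is a self-adjoint Fourier multiplier, $\Phi u=\int u(a)\varphi_a\,da$, and $\Phi^2=b(-\Delta)$. The Aronszajn–Krein formula reads
$$G^{+a}h=Gh-g_a\langle\varphi_a,Gh\rangle G\varphi_a,\qquad G^{+a}\varphi_a=g_aG\varphi_a.\tag{4.3}$$

**Lemma 4.3.** *We have*
$$\|G\varphi\|+\|G\psi\|\prec\Lambda\rho^{-1/2},\qquad g_0\prec\Lambda,$$
$$\|1_{\mathcal B}\Phi G\|_{2\to4}\prec\Lambda\rho^{-5/8},\qquad\|1_{\mathcal B}\Phi G\varphi\|_4\prec\Lambda\rho^{-1/8}.$$

*Proof.* Theorem 1.1 with large $q$ gives
$$|\langle\varphi_a,e^{-itH}\varphi_{a'}\rangle|\le C\langle t\rangle^{-d/2},\qquad a,a'\in\mathcal B,\quad|t|\le\rho^{-1+\varepsilon},$$
and likewise with $\psi$ in place of $\varphi$. Interpolation with the $L^2$ bound gives
$$\|1_{\mathcal B}\Phi e^{-itH}\Phi1_{\mathcal B}\|_{4/3\to4}\le C\langle t\rangle^{-3/4}.$$
For $\rho^{1-2\varepsilon}\le y\le1$, insert these bounds into
$$|G(E+iy)|^2=\frac1{2y}\int_{\mathbb R}e^{-y|t|}e^{iEt}e^{-itH}dt.$$
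The times $|t|>\rho^{-1+\varepsilon}$ are negligible. For smaller $y$, use $|G(E+iy)|\le(y'/y)|G(E+iy')|$ with $y'=\rho^{1-2\varepsilon}$. We obtain, simultaneously for $\eta\le y\le1$ and $a\in\mathcal B$,
$$\|G(E+iy)\varphi_a\|\prec y^{-1/2}(1+\rho/y)^{1/2},\qquad\|1_{\mathcal B}\Phi G(E+iy)\|_{2\to4}\prec y^{-5/8}(1+\rho/y)^{3/8}.$$
The first bound also holds for $\psi$. Taking $y=\eta$ proves the first and third assertions.

The identity $G(z)=G(E+i)-i\int_\eta^1G(E+iy)^2dy$ now gives the fourth assertion, as well as $\sup_{a\in\mathcal B}|\langle\varphi_a,G\varphi_a\rangle|\prec\Lambda$.

Finally, $g_a=1-\langle\varphi_a,G^{+a}\varphi_a\rangle$. By the Mecke formula and stationarity,
$$\rho|B_1|\,\mathbb P(|g_0|>\lambda)=\mathbb E\,\#\{\tau\in\omega\cap B_1:|1-\langle\varphi_\tau,G\varphi_\tau\rangle|>\lambda\}.$$
Taking $\lambda=\rho^{-\varepsilon}\Lambda$ and using Cauchy–Schwarz gives $g_0\prec\Lambda$. ∎

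### 4.3. Concentration of the resolvent

We write $\|\cdot\|_{\mathbb P}$ for the $L^2(\mathbb P)$ norm of a random scalar or vector. Since $H$ is real, $\langle\varphi,G\varphi_a\rangle=(\Phi G\varphi)(a)$. The Poincaré inequality and (4.3) give
$$\operatorname{Var}\langle\varphi,Gh\rangle\le\rho\,\mathbb E\int|g_a|^2|\Phi G\varphi(a)|^2|\Phi Gh(a)|^2da.$$

Lemma 4.2 implies $\mathbb E\|1_{\mathcal B^c}\Phi G\varphi\|^2\le C\rho^{10}\eta^{-3}$. Also $|g_a|\le C/\eta$ and $|\Phi Gh|\le C\|h\|/\eta$. So $\mathcal B^c$ contributes $O(\rho\|h\|^2)$. On $\mathcal B$ we use Hölder's inequality and Lemma 4.3. The result is
$$\operatorname{Var}\langle\varphi,G\varphi\rangle\prec\Lambda^6\rho^{1/2},\qquad\operatorname{Var}\langle\varphi,Gh\rangle\prec\Lambda^6\rho^{-1/2}\|h\|^2\tag{4.4}$$
for every deterministic $h$.

To compute the mean, let $z=E'+i\eta$ with $|E'-E|\le\Omega$. For a constant $\mathfrak g$ with $\operatorname{Im}\mathfrak g\le0$, put
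$$\sigma=\rho\,\mathfrak g\,b(E),\qquad\zeta=z-\sigma,\qquad M=(-\Delta-\zeta)^{-1}.$$
For $h\in\mathcal S$ we have $Gh=Mh-G(A-\sigma)Mh$. The Mecke formula and (4.3) turn this into
$$\mathbb EGh=Mh-\mathbb E\,G\,r(h),\tag{4.5}$$
where
$$r(h)=\rho\,\Phi\big[(g_\bullet-\mathfrak g)\,\Phi Mh\big]+\rho\,\mathfrak g\,\big(b(-\Delta)-b(E)\big)Mh$$
and $g_\bullet$ is the function $a\mapsto g_a$. By stationarity and the Lipschitz continuity of $b$,
$$\|r(h)\|_{\mathbb P}\le C\rho\,\|g_0-\mathfrak g\|_{\mathbb P}\|Mh\|+C\rho|\mathfrak g|\Big(1+\frac{|\zeta-E|}{\operatorname{Im}\zeta}\Big)\|h\|.\tag{4.6}$$

**First choice: $E'=E$ and $\mathfrak g=\mathbb Eg_0$.** Then $\mathfrak g\prec\Lambda$ and $\|M\varphi\|\le C\eta^{-1/2}$. Comparing $g_0$ with an independent copy, we get $\|g_0-\mathfrak g\|_{\mathbb P}\prec\Lambda^5\rho^{1/4}$ from (4.4). So (4.5), (4.6) and Lemma 4.3 give
$$\mathbb E\langle\varphi,G\varphi\rangle-F(\zeta)\prec\Lambda^7\rho^{1/4}.$$
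Moreover, $F(\zeta)-F(E)\prec\rho\Lambda$, because $F$ is locally Lipschitz up to $(0,\infty)$. Using (4.4) once more, we obtain
$$\|g_0-g(E)\|_{\mathbb P}\prec\Lambda^8\rho^{1/4}.\tag{4.7}$$
Since $g$ is locally Lipschitz, (4.7) remains true when $g_0$ is evaluated at $E'+i\eta$ with $|E'-E|\le\Omega$.

**Second choice: $\mathfrak g=g(E)$.** We keep this choice from now on. Then $\operatorname{Im}\zeta=\eta+\Gamma(E)/2$. Hence $\|M\|\le C/\rho$, and $\|Mh\|\le C\rho^{-1/2}$ for $h=\varphi,\psi$. Equations (4.4)–(4.7) give
$$\|r(h)\|_{\mathbb P}\prec\Lambda^8\rho^{3/4}\qquad(h=\varphi,\psi),\tag{4.8}$$
$$\|\langle\varphi,(G-M)h\rangle\|_{\mathbb P}\prec\Lambda^9\rho^{-1/4}\|h\|\qquad(h\in\mathcal S).\tag{4.9}$$

### 4.4. Proof of Proposition 4.1

Let $|\nu|\le\Omega$. Put $z_1=E+i\eta$, $z_2=E+\nu+i\eta$ and $\lambda=2\eta-i\nu$. A subscript $j$ means evaluation at $z_j$, with the same $\sigma$ for both. For $h=\varphi,\psi$ define
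$$\Theta_h=\mathbb E\langle G_1h,\mathsf eG_2h\rangle,\qquad J(h)=\langle M_1h,\mathsf eM_2h\rangle.$$

**Step 1. A closed equation.** Insert $G_2h=M_2h-G_2(A-\sigma)M_2h$. Apply the Mecke formula, and use (4.3) for both resolvents. In the term quadratic in $g_{1,a},g_{2,a}$, translate the configuration by $-a$. This gives the exact identity
$$\Theta_h=\mathbb E\langle G_1h,\mathsf eM_2h\rangle-\mathbb E\langle G_1h,\mathsf eG_2r_2(h)\rangle+\rho\,\mathbb E\Big[\overline{g_{1,0}}\,g_{2,0}\,Y\,\overline{\langle\varphi,G_1\tilde h\rangle}\Big],$$
where
$$Y=\langle G_1\varphi,\mathsf eG_2\varphi\rangle,\qquad\tilde h=\int\overline{e^{ik\cdot a}(\Phi M_2h)(a)}\;h(\cdot+a)\,da.$$
Here $\mathbb EY=\Theta_\varphi$, $Y\prec\Lambda^2/\rho$, and $\|\tilde h\|\le C\rho^{-1/2}$. We estimate the three terms, using $\|G_j\|\le\Lambda/\rho$.

- By (4.5) and (4.8), the first term is $J(h)$ up to an error $\prec\Lambda^9\rho^{-3/4}$.
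- By (4.8) and Lemma 4.3, the second term is $\prec\Lambda^{10}\rho^{-3/4}$.
- In the third term, (4.9) lets us replace $G_1\tilde h$ by $M_1\tilde h$ at a cost $\prec\Lambda^{13}\rho^{-3/4}$. Then (4.7) lets us replace $\overline{g_{1,0}}g_{2,0}$ by $|g(E)|^2$ at a cost $\prec\Lambda^{11}\rho^{-3/4}$.

Since $\overline{\langle\varphi,M_1\tilde h\rangle}=J(\Phi h)$, we obtain
$$\Theta_h-J(h)-\rho|g(E)|^2J(\Phi h)\,\Theta_\varphi\prec\Lambda^{13}\rho^{-3/4}.\tag{4.10}$$

**Step 2. Solution of the equation.** For $h\in\mathcal S$, write $(2\pi)^{-d}|\hat h(\xi)|^2d\xi=\mu_h(E,dv)\,dE$, where $E=|\xi|^2$ and $v=2\xi$. We have
$$J(h)=(2\pi)^{-d}\int\frac{\overline{\hat h(\xi+k)}\,\hat h(\xi)}{(|\xi+k|^2-\bar\zeta_1)(|\xi|^2-\zeta_2)}\,d\xi.$$
Put $u=|\xi|^2$. The region $|u-E|>\rho^{1/2}$ contributes $O(\rho^{-1/2})$.

On the remaining region, freeze the numerator and the Jacobian at $u=E$, $k=0$. Replace $|\xi+k|^2$ by $u+k\cdot v$, with $|v|=2\sqrt E$. The error is $O(\rho^{1/2})$ times the integral of the inverse absolute denominator, which is $O(\rho^{-1})$. Extending the $u$ integral to $\mathbb R$ and taking a residue, we find
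$$J(h)=j_h+O(\rho^{-1/2}),\qquad j_h=2\pi\int\frac{\mu_h(E,dv)}{\Gamma+\lambda-ik\cdot v}=O(\rho^{-1}).$$

Clearly $j_{\Phi h}=b(E)j_h$. Let $\Pi$ be the average of $(\Gamma+\lambda-ik\cdot v)^{-1}$ over $|v|=2\sqrt E$. The measure $\mu_\varphi(E,\cdot)$ is uniform, with mass $\operatorname{Im}F(E)/\pi$. Therefore $\rho b|g|^2j_\varphi=\Gamma\Pi$. Also
$$|1-\Gamma\Pi|\ge\frac{2\eta}{\Gamma+2\eta}\ge\frac c\Lambda.$$
Solve (4.10) first for $h=\varphi$ and then for $h=\psi$. The error is $\prec\Lambda^{14}\rho^{-3/4}=\rho^{-0.89}$, so
$$\Theta_\psi=\frac{j_\psi}{1-\Gamma\Pi}+O(\rho^{-9/10}).\tag{4.11}$$

**Step 3. Integration in energy.** Put $n(t)=\mathbb E\langle\psi_t,\mathsf e\psi_t\rangle$ and $n_0(t)=\mathbb Ee^{ik\cdot X_t}$. Plancherel's theorem gives the first identity below, and conditioning on the first collision gives the second:
$$\int_0^\infty e^{-\lambda t}n(t)\,dt=\frac1{2\pi}\int_{\mathbb R}\Theta_\psi\,dE,\qquad\int_0^\infty e^{-\lambda t}n_0(t)\,dt=\frac1{2\pi}\int\frac{j_\psi}{1-\Gamma\Pi}\,dE.$$

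Choose $\beta\in C_c^\infty(0,\infty)$ with $\beta(-\Delta)\psi=\psi$. Let $I\subset(0,\infty)$ be a compact interval containing $\operatorname{supp}\beta$ in its interior. For $u\in\mathcal S$,
$$\mathbb E\|Au\|^2=\rho\|\varphi\|^2\|\Phi u\|^2+\rho^2\|\Phi^2u\|^2\le C\rho\|u\|^2.$$
Fourier inversion for $\beta$ and Duhamel's formula therefore give $\mathbb E\|\psi-\beta(H)\psi\|^2\le C\rho$. By the spectral theorem,
$$\int_{\mathbb R\setminus I}|\Theta_\psi|\,dE\le C(1+\rho/\eta).$$
On $I$ we use (4.11). It follows that the function $\mathcal D(t)=1_{t\ge0}\,e^{-2\eta t}(n(t)-n_0(t))$ satisfies
$$|\hat{\mathcal D}(\nu)|\le C\rho^{-9/10}\qquad\text{for }|\nu|\le\Omega.$$

**Step 4. Return to fixed times.** Lemma 4.2 and $|k|\le\rho$ give $|\mathcal D(t)-\mathcal D(t')|\le C\rho(1+|t-t'|)$. Convolve $\mathcal D$ with a Schwartz approximate identity of width $1/\Omega$ whose Fourier transform is supported in $[-\Omega,\Omega]$. We obtain
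$$\|\mathcal D\|_\infty\le C\rho/\Omega+C\Omega\rho^{-9/10}\le C\rho^{1/20}.$$
For $t\le1/\eta$ this is the assertion. ∎

## 5. $L^1$–$L^\infty$ estimates for sparse configurations: proof of Theorem 1.3

Let $\omega$ be finite. Write $\mathbf f=f_0I+\mathbf f'$, where $\mathbf f'$ has zero diagonal. By Lemma 2.2 with $N_0=1$, the scalar measure $W=(\delta_0+if_0)^{-1}$ satisfies $|W|\le C(\delta_0+\langle s\rangle^{-d/2}ds)$. The Volterra series for (2.3) converges on bounded time intervals and gives
$$\mathbf u\mathbf c=\sum_{k\ge0}(-i)^kW^{*(k+1)}*\big(\mathbf u(\mathbf f')^k\mathbf v\big).\tag{5.1}$$

The last factor is a sum over paths $x,\tau_0,\dots,\tau_k,y$ with $\tau_j\ne\tau_{j+1}$. Let $r_0,\dots,r_{k+1}$ be the legs of a path, and decompose each leg dyadically in time. The largest scale is at least $\max\{1,t/(2k+4)\}$. By Lemma 2.1 and (2.4), the path contributes at most
$$C^{k+1}\langle t\rangle^{-d/2}\sum_{i=0}^{k+1}\prod_{j\ne i}\varpi(r_j).$$

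If $\tau_*$ is a point of $\omega$ nearest to $x$, then $|\tau-\tau_*|\le2|\tau-x|$ for every $\tau\in\omega$. So (1.5) implies $\sup_x\sum_\tau\varpi(x-\tau)\le C$.

For fixed $i$, sum over the points of the path, starting at the omitted leg and moving towards $x$ and $y$. Each remaining internal leg contributes at most $\varepsilon_0$, and each end leg at most $C$. Hence the $k$-th term of (5.1) is bounded by
$$C^{k+1}\varepsilon_0^{\max\{k-1,0\}}\langle t\rangle^{-d/2}.$$
The series converges for small $\varepsilon_0$, which proves the theorem for finite $\omega$.

If $\omega$ is infinite and $\varepsilon_0$ is small, (1.5) forces the mutual distances to be at least $1$. Then $A$ is bounded, and its finite truncations converge to it strongly. The propagators converge strongly as well, so the uniform estimate passes to the limit. ∎
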